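\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Euc}{\widetilde{\operatorname{Euc}}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complete manifolds without closed geodesics]{Complete compact manifolds without closed geodesics\\ in every index at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all $p,q\geq2$ with $p+q\geq6$, we construct a compact, geodesically complete pseudo-Riemannian manifold of signature $(p,q)$ without closed geodesics. Outside dimension seven, the examples are quotients of solvable Lie groups with left-invariant metrics. In dimension seven, we use a metric of cohomogeneity one.
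\end{abstract}
\maketitle

\section{Introduction}
A closed geodesic is a nonconstant periodic geodesic. Every compact Riemannian manifold carries one, by Lyusternik and Fet \cite{LF}, and so does every compact Lorentzian surface, by Suhr \cite{Suhr}. Allout, Belkacem and Zeghib \cite{ABZ} showed that this fails for general indefinite metrics, but their examples are incomplete. Allout and Chaib \cite{AC} then found a complete example, of signature $(2,4)$. Here $(p,q)$ means $p$ negative and $q$ positive directions, and $p$ is called the index.

The example of \cite{AC} is locally a product of two Lorentzian three-manifolds. Changing the signs of the factors gives the signatures $(3,3)$ and $(4,2)$. Taking products then gives dimension $6k$ and any index between $2k$ and $4k$. One cannot simply add a Riemannian factor, since its closed geodesics would survive in the product. Thus these operations produce no odd-dimensional example, and no example of index two beyond dimension six.

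We show that, from dimension six on, every signature which is neither definite nor Lorentzian occurs.

\begin{theorem}\label{thm:main}
Let $p,q\geq2$ and $p+q\geq6$. There is a compact, geodesically complete pseudo-Riemannian manifold $M$ of signature $(p,q)$ which has no closed geodesic. It is a torus bundle over a torus.

If $p+q\neq7$, one can take $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left-invariant metric and $\Gamma$ is a cocompact lattice.
\end{theorem}

\subsection{The constructions}
We take three ingredients from earlier work: the metric $g_E$ below and the idea of an irreducible lattice from \cite{ABZ}, and the complete metric $g_S$ from \cite{AC}. Our lattices come from units of number fields and extend the construction over $\Z[\sqrt2]$ in \cite{AC}. In rank one these units are Salem numbers, whose connection with lattices in solvable groups appears in \cite{Kath}. This gives the left-invariant examples of Section~\ref{sec:inv}.

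Dimension seven, treated in Section~\ref{sec:seven}, needs a different idea. We replace $g_E$ by a four-dimensional Lorentzian metric whose coefficients depend on a periodic variable $y$. Along part of the $y$-circle a null direction makes a full turn, which prevents geodesics from winding around that circle. Along the remaining part a null foliation spirals, which removes the closed geodesics that a periodic warping function would otherwise create. Most of the work is the proof of completeness.

\subsection{Further discussion}
The natural full statement would cover every indefinite signature in dimension at least three. We do not reach it. Up to sign, Theorem~\ref{thm:main} leaves exactly the following cases.

\begin{problem}
Is there a compact complete manifold without closed geodesics in signature $(2,2)$, in signature $(2,3)$, or in Lorentzian signature?
\end{problem}

The Lorentzian case is Problem~1.2 of \cite{AC}. A Lorentzian example cannot be locally symmetric, by a theorem of Allout \cite{Allout}. We also do not know whether there is a left-invariant example in dimension seven.

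\section{General construction}
We use the Hamiltonian form of the geodesic equation, and a dot denotes the derivative in the affine parameter $t$. If $M=\Gamma\backslash\widetilde M$, a closed geodesic of $M$ lifts to a nonconstant geodesic $c$ such that
\begin{equation}\label{eq:closing}
c(t+T)=\gamma\, c(t)\qquad\text{for some }\gamma\in\Gamma,\ T>0\text{ and all }t.
\end{equation}
Every $\Gamma$-invariant function on $T^*\widetilde M$ is then periodic along $c$.

\subsection{Irreducible lattices}
We use Dirichlet's unit theorem: for a number field with $r_1$ real and $r_2$ complex places, the logarithmic map sends the unit group, with finite kernel, onto a discrete group of rank $r_1+r_2-1$.

\begin{lemma}\label{lem:units}
Let $r\geq1$, $j\geq0$ and $W=(\R^2)^r\times\C^j$. There are a lattice $\Lambda\subset W$ and a group $U$ of linear maps preserving $\Lambda$ with the following properties. Each $\eps\in U$ acts on the $i$-th factor $\R^2$ by $\diag(e^{\lambda_i(\eps)},e^{-\lambda_i(\eps)})$, and on the $k$-th factor $\C$ by a number $\zeta_k(\eps)$ of modulus one. Moreover:
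\begin{enumerate}
\item[(a)] $\lambda=(\lambda_1,\dots,\lambda_r)$ maps $U$ isomorphically onto a lattice of $\R^r$;
\item[(b)] none of the $2r$ real and $j$ complex coordinates of a nonzero $v\in\Lambda$ vanishes;
\item[(c)] if $\eps\neq1$, then $\lambda_i(\eps)\neq0$ for all $i$ and $\zeta_k(\eps)\neq1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a totally real field of degree $r+j$. By weak approximation, there is a non-square $D\in F$ which is positive under exactly $r$ embeddings. The field $F'=F(\sqrt D)$ has two real places above each of these embeddings and one complex place above each of the others. This identifies $F'\otimes\R$ with $W$. Let $\Lambda$ be the ring of integers of $F'$.

The unit groups of $F'$ and $F$ have ranks $2r+j-1$ and $r+j-1$. The image of the norm map between them contains all squares, so its kernel has rank $r$. Let $U$ be a torsion-free subgroup of finite index in this kernel, consisting of squares, and let it act by multiplication. Its elements are positive at the real places and have relative norm one, so the action has the stated form. Dirichlet's theorem gives (a). Properties (b) and (c) hold because field embeddings are injective.
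\end{proof}

\subsection{Two metrics on $\Sol$}
Write $\Sol=\R\ltimes\R^2$ with coordinates $(x,a_1,a_2)$. The left translations are
\[
(x,a_1,a_2)\longmapsto(x+x_0,\ e^{x_0}a_1+v_1,\ e^{-x_0}a_2+v_2).
\]
They preserve the Lorentzian metric $g_S$ and the Riemannian metric $g_R$ given by
\[
g_S=dx^2+2\,da_1da_2-e^{-2x}da_1^2,\qquad g_R=dx^2+e^{-2x}da_1^2+e^{2x}da_2^2 .
\]
With momenta $(\tau,k_1,k_2)$, the Hamiltonian of $g_S$ is $H_S=\frac12\tau^2+k_1k_2+\frac12e^{-2x}k_2^2$. The $k_i$ are constant, and
\begin{equation}\label{eq:sol}
\dot x=\tau,\qquad \dot\tau=e^{-2x}k_2^2,\qquad \dot a_1=k_2,\qquad \dot a_2=k_1+e^{-2x}k_2 .
\end{equation}

\begin{lemma}\label{lem:sol}
Both metrics are complete and have no closed geodesic on $\Sol$. If $\tau$ is periodic along a geodesic of $g_S$, then $a_1$ is constant.
\end{lemma}

\begin{proof}
For $g_S$, the quantity $\tau^2+e^{-2x}k_2^2$ is conserved. So $\dot x$ is bounded, and completeness follows from \eqref{eq:sol}. If $\tau$ is periodic, then $k_2=0$. Hence $a_1$, $\dot a_2$ and $\dot x$ are constant, and a periodic geodesic is constant.

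The metric $g_R$ is homogeneous and Riemannian, hence complete. Along its geodesics, $e^{-2x}\dot a_1$ and $e^{2x}\dot a_2$ are constant. On a periodic geodesic both vanish. Then $\dot x$ is constant, so it vanishes too.
\end{proof}

\subsection{A metric on $\Euc$}
Write $\Euc=\R\ltimes\C$ with coordinates $(\theta,w)$ and left translations $(\theta,w)\mapsto(\theta+\theta_0,e^{i\theta_0}w+v)$. They preserve the Lorentzian metric
\[
g_E=2\,d\theta\,\re(e^{-i\theta}dw)+\bigl(\im(e^{-i\theta}dw)\bigr)^2 .
\]

\begin{lemma}\label{lem:euc}
The metric $g_E$ is complete and has no closed geodesic on $\Euc$. The function $\theta$ is bounded along every geodesic.
\end{lemma}

\begin{proof}
With momenta $(\eta,\mu)\in\R\times\C$, the Hamiltonian is $\eta\re(e^{-i\theta}\mu)+\frac12\bigl(\im(e^{-i\theta}\mu)\bigr)^2$. So $\mu$ is constant and
\[
\dot\theta=\re(e^{-i\theta}\mu),\qquad e^{-i\theta}\dot w=\eta+i\im(e^{-i\theta}\mu).
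\]
The first equation is autonomous and has a zero in every closed interval of length $\pi$. Hence $\theta$ is monotone and bounded. The equation for $\eta$ is affine with bounded coefficients, which gives completeness.

On a periodic geodesic $\theta$ is constant, so $\re(e^{-i\theta}\mu)=0$. Periodicity of $w$ gives $\im(e^{-i\theta}\mu)=0$. Thus $\mu=0$, so $\eta$ and $\dot w$ are constant, and $\dot w=0$.
\end{proof}

\section{Left-invariant examples}\label{sec:inv}
Let $n\geq6$ with $n\neq7$. Write $n=3+3r+2(j-1)$ with $j\geq1$, where $r=1$ if $n$ is even and $r=2$ if $n$ is odd. Take $W$, $\Lambda$ and $U$ from Lemma~\ref{lem:units}.

\subsection{The group and the metric}
By (a), we may regard $U$ as a lattice in $\R^r$ and extend $\zeta_2,\dots,\zeta_j$ to unitary characters of $\R^r$. Let $(x_1,\dots,x_r,\theta)\in\R^{r+1}$ act on $W$ as follows:
\begin{itemize}
\item by $\diag(e^{x_i},e^{-x_i})$ on the $i$-th factor $\R^2$;
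\item by $e^{i\theta}$ on the first factor $\C$;
\item by $\zeta_k(x_1,\dots,x_r)$ on the $k$-th factor $\C$, for $k\geq2$.
\end{itemize}
Put $G=\R^{r+1}\ltimes W$. The set
\[
L=\{(\lambda(\eps),\theta)\ :\ \eps\in U,\ e^{i\theta}=\zeta_1(\eps)\}
\]
is a lattice in $\R^{r+1}$ which acts on $W$ through $U$. Hence $\Gamma=L\ltimes\Lambda$ is a cocompact lattice in $G$, and $\Gamma\backslash G$ is a torus bundle over a torus.

As a manifold, $G=\Sol^r\times\Euc\times\C^{j-1}$. Give it the product metric
\[
g=\pm g_S\pm g_R\pm g_E\pm|dw_2|^2\pm\dots\pm|dw_j|^2,
\]
where the signs are independent and $g_R$ is omitted when $r=1$. Left translations act isometrically on each factor, so $g$ is left-invariant. It is complete by Lemmas~\ref{lem:sol} and~\ref{lem:euc}.

Each of $\pm g_S$ and $\pm g_E$ contributes $1$ or $2$ to the index. The term $\pm g_R$ contributes $0$ or $3$, and each flat plane contributes $0$ or $2$. So every index from $2$ to $n-2$ is obtained.

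\subsection{A compact quotient}
\begin{proposition}\label{prop:inv}
The manifold $(\Gamma\backslash G,g)$ has no closed geodesic.
\end{proposition}

\begin{proof}
Let $c$ be a geodesic satisfying \eqref{eq:closing}, with $\gamma=(\lambda(\eps),\theta_0,v)$. Its projections to the factors are geodesics. Since $\theta$ is bounded along $c$, we have $\theta_0=0$. Then $\zeta_1(\eps)=1$, and $\eps=1$ by (c). So $\gamma$ is the translation by $v\in\Lambda$.

On the factor $(\Sol,g_S)$ the function $\tau$ is periodic, so $a_1$ is constant. The first coordinate of $v$ therefore vanishes, and $v=0$ by (b). Thus $c$ is periodic in $G$. No factor has a closed geodesic, so $c$ is constant.
\end{proof}

This proves Theorem~\ref{thm:main} when $p+q\neq7$.

\section{A complete compact seven-manifold without closed geodesics}\label{sec:seven}

\subsection{The main example}
Choose smooth functions $\alpha,f,\kappa$ of $y\in\R$ as follows.
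\begin{itemize}
\item $\alpha(y+5)=\alpha(y)+2\pi$. Moreover $\alpha(m)=m\pi/2$ for $m=0,\dots,4$, $\alpha=2\pi$ on $[4,5]$, $\alpha'=0$ at the integers, and $\alpha'>0$ on $(0,4)\setminus\Z$.
\item $f$ is $5$-periodic, $f=0$ on $[0,4]$, $f>0$ on $(4,5)$, and $|f'|\leq1/4$.
\item $\kappa$ is $5$-periodic and vanishes nowhere, and $\kappa'\neq0$ on $[0,4]$.
\end{itemize}
We call the interval $[m,m+1]$, $m\in\Z$, a \emph{spiral block} if $m\equiv4\pmod5$, and a \emph{rotation block} otherwise. Put $n_1=\cos\alpha$ and $n_2=\sin\alpha$.

Let $\widetilde M=\Sol\times\Sol\times\R$, with coordinates $(x,a_1,a_2)$, $(s,b_1,b_2)$, $y$ and momenta $(\tau,k_1,k_2)$, $(\sigma,l_1,l_2)$, $\eta$. Set
\[
P=e^{-s}l_2,\qquad Q=e^{s}l_1,\qquad z=\sigma-f(y)\eta,\qquad K=\tfrac12(z^2+P^2+Q^2).
\]
Let $g$ be the metric with Hamiltonian
\[
H=\eta(n_1P+n_2Q)+K+\kappa(y)H_S .
\]
The first two terms form a Lorentzian quadratic form in $(\eta,z,P,Q)$. So $g$ has signature $(2,5)$ if $\kappa>0$, and $(3,4)$ if $\kappa<0$. The metric $-g$ gives $(5,2)$ and $(4,3)$.

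The metric is invariant under left translations of $\Sol\times\Sol$ and under $y\mapsto y+5$. Lemma~\ref{lem:units}, with $r=2$ and $j=0$, gives a cocompact lattice $U\ltimes\Lambda$ in $\Sol\times\Sol$. Put
\[
\Gamma=(U\ltimes\Lambda)\times5\Z,\qquad M=\Gamma\backslash\widetilde M .
\]
This is a $4$-torus bundle over a $3$-torus.

Along a geodesic, $H$, $H_S$, $k_i$ and $l_i$ are constant. Write $E$ for the value of $H$, and let $V(y)$ be $\kappa(y)$ times the value of $H_S$. The variables of the first factor obey \eqref{eq:sol}, with all right-hand sides multiplied by $\kappa(y)$. The others satisfy
\begin{equation}\label{eq:flow}
\begin{gathered}
\dot y=n_1P+n_2Q-fz,\qquad \dot s=z,\qquad \dot P=-zP,\qquad \dot Q=zQ,\\
\dot\eta=\alpha'\eta(n_2P-n_1Q)+f'\eta z-V',\qquad \dot\sigma=\eta(n_1P-n_2Q)+P^2-Q^2,\\
\dot b_1=e^{s}(\eta n_2+Q),\qquad \dot b_2=e^{-s}(\eta n_1+P),
\end{gathered}
\end{equation}
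together with the energy relation
\begin{equation}\label{eq:energy}
\eta(n_1P+n_2Q)+K=E-V .
\end{equation}
In particular $PQ$ is constant, and each of $P,Q$ either vanishes identically or never vanishes. In a rotation block, where $f=0$, the equations \eqref{eq:flow} give
\begin{equation}\label{eq:nu}
\frac{d}{dt}(\eta n_1)=-\alpha'\eta Q-V'n_1,\qquad \frac{d}{dt}(\eta n_2)=\alpha'\eta P-V'n_2 .
\end{equation}

\begin{lemma}\label{lem:barrier}
Along a geodesic, $y$ is bounded. It is either constant or takes each integer value at most once.
\end{lemma}

\begin{proof}
At the integers $y\equiv0,1,2,3,4\pmod5$, we have $\dot y=P,\ Q,\ -P,\ -Q,\ P$ respectively.

Suppose $P\neq0$. Each level $y\equiv0,2,4$ can then be crossed in one direction only, and the directions at $y\equiv0$ and $y\equiv2$ are opposite. So these levels are met at most once, and $y$ is bounded.

Suppose $P=0$. These levels are then constant solutions of the scalar equation $\dot y=n_2(y)Q(t)-f(y)z(t)$. They are never met unless $y$ is constant, and again $y$ is bounded.

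The levels $y\equiv1,3$ are treated in the same way, using $Q$.
\end{proof}

\subsection{Completeness}
Consider a geodesic defined on $[0,T)$ with $T<\infty$. By Lemma~\ref{lem:barrier}, after moving the initial time we may assume that $y$ stays in one block. We show that $\eta$ and $K$ are bounded. Below, $C$ denotes constants which may depend on the geodesic and on $T$, but not on $t$.

\begin{lemma}\label{lem:rot}
If $y$ stays in a rotation block, then $\eta$ and $K$ are bounded on $[0,T)$.
\end{lemma}

\begin{proof}
The function $\alpha'$ is nonnegative and Lipschitz, and it vanishes at both ends of the block. Its integral between $y$ and either end is therefore at least $\alpha'(y)^2/(2\sup|\alpha''|)$. Since $|n_1n_2|$ is comparable to the distance from $\alpha$ to $\frac\pi2\Z$, we obtain the Glaeser-type inequality
\begin{equation}\label{eq:glaeser}
0\leq\alpha'\leq C\sqrt{|n_1n_2|}.
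\end{equation}

Work on a maximal time interval on which $\eta\neq0$. It begins at $t=0$ or at a zero of $\eta$. Put $\xi=|\eta|$ and $\xi_i=|\eta n_i|$. Replace $P$ by $-\sgn(\eta n_1)P$ and $Q$ by $-\sgn(\eta n_2)Q$, where the signs of the $n_i$ are taken in the interior of the block. Exchange $(\xi_1,P)$ with $(\xi_2,Q)$ if necessary. With $A=\sup|E-V|$, the relations \eqref{eq:nu}, \eqref{eq:energy} and \eqref{eq:glaeser} become
\[
\dot\xi_1=-\alpha'\xi Q+O(1),\qquad \dot\xi_2=\alpha'\xi P+O(1),
\]
\[
\xi_1P+\xi_2Q\geq\tfrac12(P^2+Q^2)-A,\qquad \alpha'\xi\leq C\sqrt{\xi_1\xi_2}.
\]

We first claim that $\dot\xi_1\leq C(1+\xi_1)$. Only times with $Q<0$ matter, and there are two cases.
\begin{itemize}
\item If $\xi_1P+\xi_2Q\geq0$, then $\xi_2Q^2\leq\xi_1|PQ|\leq C\xi_1$. Hence $\alpha'\xi|Q|\leq C\sqrt{\xi_1\xi_2}\,|Q|\leq C\xi_1$.
\item If $\xi_1P+\xi_2Q<0$, then $P^2+Q^2\leq2A$ and $\xi_2|Q|\leq\xi_1|P|+A$. Hence $\xi|Q|\leq(\xi_1+\xi_2)|Q|\leq C(1+\xi_1)$.
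\end{itemize}
This proves the claim, and Gronwall's lemma gives $\xi_1\leq C$.

When $P\geq1$, we now have $\frac12P^2\leq A+CP+C\xi_2/P$, because $PQ$ is constant. So $P\leq C(1+\xi_2^{1/3})$ at all times, and
\[
\dot\xi_2\leq C\sqrt{\xi_2}\,(1+\xi_2^{1/3})+C\leq C(1+\xi_2).
\]
Thus $\xi_2\leq C$. The constants do not depend on the chosen time interval, so $\eta$ is bounded on $[0,T)$. Finally, \eqref{eq:energy} gives $K\leq A+|\eta|\sqrt{2K}$, so $K$ is bounded.
\end{proof}

\begin{lemma}\label{lem:spiral}
If $y$ stays in a spiral block, then $\eta$ and $K$ are bounded on $[0,T)$.
\end{lemma}

\begin{proof}
Here $(n_1,n_2)=(1,0)$ and $\dot\eta=f'z\eta-V'$, so it suffices to bound $K$. If $P=0$, then $K=E-V$. Assume from now on that $P\neq0$.

Put $a=(1-f')(E-V)+fV'$, which is bounded, and $\Theta=(1-f')K-a$. From \eqref{eq:flow} and \eqref{eq:energy},
\begin{equation}\label{eq:K}
\dot z=P^2-Q^2-\Theta,\qquad \dot K=-z\Theta .
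\end{equation}
When $K$ is large, $K/2\leq\Theta\leq3K/2$.

\emph{Step 1: an integral bound.} Let $\rho(t)=\int_0^t(1+f')z\,dt$. Then
\[
\frac{d}{dt}\Bigl(\log\frac{K+1}{P^2}-\rho\Bigr)=\frac{z\,(1-f'+a)}{K+1}.
\]
The right side is bounded, since $|z|\leq\sqrt{2K}$. As $T<\infty$, the function $\rho$ differs from $\log\bigl((K+1)/P^2\bigr)$ by a bounded amount. In particular, $\rho$ is bounded on
\[
\Omega=\{t\in[0,T)\ :\ |P|\geq1,\ K\leq20P^2\}.
\]

Let $\varphi$ be the flow of the vector field $\frac{f}{1+f'}\,\partial_y$, which preserves the block. The function $u(t)=\varphi_{\rho(t)}(y(t))$ stays in the block and satisfies
\[
\dot u=\varphi_\rho'(y)\,(\dot y+fz)=\varphi'_\rho(y)\,P .
\]
Since $P$ has constant sign and $\varphi'_\rho\geq e^{-C|\rho|}$, we conclude that
\begin{equation}\label{eq:int}
\int_\Omega|P|\,dt<\infty .
\end{equation}

\emph{Step 2: monotone growth is impossible.} Suppose that $K$ is unbounded and nondecreasing near $T$. By \eqref{eq:K}, $z\leq0$ near $T$, and there
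\[
\frac{d}{dt}\log K\leq\frac32|z|=\frac32\,\frac{d}{dt}\log|P| .
\]
Hence $K\leq C|P|^{3/2}\leq CK^{3/4}$, a contradiction.

\emph{Step 3: oscillating growth is impossible.} Suppose that $K$ is unbounded and is not nondecreasing on any interval $[t',T)$. Maximize $K$ over intervals $[0,t'']$, where $t''$ is close to $T$ and $K(t'')$ is smaller than an earlier value. This produces local maxima $t_m\to T$ such that $K_m:=K(t_m)\to\infty$ and $K\leq K_m$ on $[0,t_m]$.

At $t_m$ we have $\dot K=0$ and $\ddot K\leq0$. For large $m$, \eqref{eq:K} then gives $z=0$ and $\dot z\geq0$, and therefore $P(t_m)^2\geq\Theta\geq K_m/2$.

On the interval $J_m=[t_m-(2K_m)^{-1/2},\,t_m]$ we have $|z|\leq\sqrt{2K_m}$. Since $\dot P=-zP$, it follows that $|P|\geq e^{-1}\sqrt{K_m/2}$ on $J_m$. For large $m$ this gives
\[
J_m\subset\Omega,\qquad \int_{J_m}|P|\,dt\geq\frac1{2e}.
\]
The intervals $J_m$ shrink to $T$, which contradicts \eqref{eq:int}.
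\end{proof}

\begin{proposition}\label{prop:complete}
The metric $g$ is geodesically complete.
\end{proposition}

\begin{proof}
By the two lemmas, $\eta,z,P,Q$ are bounded on $[0,T)$. Then \eqref{eq:flow} bounds $\sigma,s,b_1,b_2$, and $y$ is bounded by Lemma~\ref{lem:barrier}. The first component is a geodesic of the complete metric $g_S$, with the bounded parameter $\int\kappa(y)\,dt$. So the geodesic stays in a compact subset of $T^*\widetilde M$ and extends beyond $T$. Reversing time gives the extension to the past.
\end{proof}

\subsection{A compact quotient}
\begin{proposition}\label{prop:seven}
The manifold $(M,g)$ has no closed geodesic.
\end{proposition}

\begin{proof}
Let $c$ be a geodesic satisfying \eqref{eq:closing}. Since $y$ is bounded, $\gamma$ does not move $y$, so $\gamma=(\eps,v)\in U\ltimes\Lambda$. The functions $y,\eta,\tau$ are periodic along $c$. By Lemma~\ref{lem:barrier}, $y$ stays in one block.

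\emph{Case 1: $\eps\neq1$.} The conserved momenta $k_i,l_i$ are multiplied by $e^{\pm\lambda_1(\eps)}$ or $e^{\pm\lambda_2(\eps)}$ after one period. By (c), they all vanish. Thus $P=Q=0$ and $\tau$ is constant. Also $\tau\neq0$, because $x$ changes by $\lambda_1(\eps)\neq0$ over a period. We have $V=\frac12\tau^2\kappa$ and $\dot y=-f(y)\dot s$.

If $f(y)\neq0$ at some time, then $y$ stays in the interior of a spiral block and $s+\int dy/f$ is constant. So $s$ is periodic, which contradicts $\lambda_2(\eps)\neq0$.

Otherwise $y$ is constant, at a point where $f=f'=0$ and $\kappa'\neq0$. Then $\dot\eta=-\frac12\tau^2\kappa'$ is a nonzero constant, which contradicts the periodicity of $\eta$.

\emph{Case 2: $\eps=1$.} Since $\dot\tau=\kappa e^{-2x}k_2^2$ and $\tau$ is periodic, $k_2=0$. So $a_1$ is constant, and $v=0$ by (b). Thus $c$ is periodic in $\widetilde M$. From $\dot x=\kappa\tau$ and $\dot a_2=\kappa k_1$ we get $\tau=k_1=0$. Hence $V=0$, and $\eta$ satisfies a linear homogeneous equation.

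If $\eta$ vanishes identically, the periodicity of $b_1,b_2$ gives $P=Q=0$. Then $\dot s=\sigma$ is constant, hence zero, and $c$ is constant. It remains to rule out the case where $\eta$ never vanishes. We show that one of $b_1,b_2$ is then strictly monotone, contrary to periodicity.
\begin{itemize}
\item Suppose $P=Q=0$. Then $(n_1,n_2)$ is constant along $c$, because $y$ is constant in a rotation block and $\alpha$ is constant in a spiral block. One of $\dot b_1=e^s\eta n_2$ and $\dot b_2=e^{-s}\eta n_1$ never vanishes.

\item Suppose $(P,Q)\neq0$ and $y$ lies in a spiral block. Let $\psi$ be the flow of $f\partial_y$. The periodic function $\psi_s(y)$ has derivative $\psi_s'(y)P$, so $P=0$. Then $\dot b_1=e^sQ$ never vanishes.

\item Suppose $(P,Q)\neq0$ and $y$ lies in a rotation block. By \eqref{eq:nu}, the periodic functions $\eta n_1$ and $\eta n_2$ are monotone, hence constant. This forces $\alpha'(y)=0$ at all times, so $y$ is a constant integer. If $n_2=0$ there, then $\dot y=0$ gives $P=0$, and $\dot b_1=e^sQ$ never vanishes. If $n_1=0$, then $Q=0$, and $\dot b_2=e^{-s}P$ never vanishes.\qedhere
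\end{itemize}
\end{proof}

Propositions~\ref{prop:complete} and~\ref{prop:seven} cover the signatures $(2,5)$, $(3,4)$, $(4,3)$ and $(5,2)$. Together with Proposition~\ref{prop:inv}, they prove Theorem~\ref{thm:main}.

\end{document}
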